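# Lifetime of the heavy repulsive Fermi polaron at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the relaxation rate of the repulsive branch for an impurity of mass $M$ in a gas of fermions of mass $m$, to leading order in $m/M$ and to all orders in the interaction. The decay is an Auger process driven by recoil. Its rate is $(m/M)^2$ times an explicit double integral over two-body phase shifts, valid in two and three dimensions for any effective range and temperature. At zero temperature this leading term is always below $(4/\pi)(m/M)^2E_F$, and it tends to that value near a broad resonance. In the dilute limit it reproduces the exact three-body recombination coefficient. We use it to determine when many-body dephasing dominates the quasiparticle width.

---

An excited quasiparticle can fade in two ways. It can dephase into other excitations of the same branch, or it can relax to a branch of lower energy. Separating the two at strong coupling is difficult, since there is rarely a small parameter with which to calculate either rate.

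The repulsive Fermi polaron poses this problem in a clean form [1–4]. Adlong *et al.* [5] related the damping of impurity Rabi oscillations to the quasiparticle width $\Gamma$, and argued that $\Gamma$ is dominated by dephasing. Their ansatz excludes relaxation, so they could compare the two rates theoretically only in the dilute limit, where Petrov's three-body solution applies [6]. Later treatments of Rabi dynamics also rest on $T$-matrix approximations [7], and different theories disagree on the width at strong coupling [8]. Relaxation rates at finite density have been estimated from diagrams with a few $T$ matrices [1,9], without a small parameter near resonance.

Heavy impurities, now available in $^6$Li–$^{133}$Cs mixtures [10], supply such a parameter. However, there is no relaxation in the solvable static limit [11,12], or in the mass-gap description of recoil [13], because both Hamiltonians are quadratic. The closest earlier work is that of Pimenov and Goldstein [14]. They showed that the decay vanishes as $M\to\infty$, but found a full evaluation at finite mass out of reach. They gave a scaling estimate in two dimensions (2D) for deep binding.

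In this Letter, we obtain the relaxation rate $\Gamma_{\rm rec}$ exactly at leading order in $\beta\equiv m/M$, for every coupling at which a two-body bound state exists. To our knowledge, this is the first controlled result for this rate in the strongly interacting regime. It obeys a sharp universal bound, and it turns the comparison of Ref. [5] into a calculation at strong coupling.

*Model.—* We take the two-channel Hamiltonian of Ref. [5] with an arbitrary impurity mass:

$$
H=\sum_{\bf k}\Big[\epsilon_{\bf k}f^\dagger_{\bf k}f_{\bf k}+\frac{k^2}{2M}c^\dagger_{\bf k}c_{\bf k}+\Big(\frac{k^2}{2(M+m)}+\nu\Big)d^\dagger_{\bf k}d_{\bf k}\Big]+g\sum_{\bf k,q}\big(d^\dagger_{\bf q}c_{\bf q-k}f_{\bf k}+{\rm H.c.}\big).\tag{1}
$$

The operators $f$, $c$ and $d$ describe the fermions, the impurity and the closed channel. Here $\epsilon_{\bf k}=k^2/2m$, the dimension is $D=2$ or $3$, and $\hbar$, $k_B$ and the volume equal one. In terms of the scattering length $a>0$ and range parameter $R\ge0$, the phase shift satisfies

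$$
k\cot\delta=-a^{-1}-Rk^2\quad(3{\rm D}),\qquad \pi\cot\delta=\ln(k^2a^2)-R^2k^2\quad(2{\rm D}).\tag{2}
$$

There is one bound state, with binding energy $E_b\simeq\kappa^2/2m$. Its open-channel fraction is $\chi=(1+2R\kappa)^{-1}$ in 3D and $\chi=(1+R^2\kappa^2)^{-1}$ in 2D.

In the frame attached to the impurity [15], the Hamiltonian at zero total momentum becomes

$$
H=H_0+\frac{:\!{\bf P}^2\!:}{2M}-\frac{m\,d^\dagger d\,{\bf P}^2}{2M(M+m)},\qquad {\bf P}=\sum_{\bf k}{\bf k}f^\dagger_{\bf k}f_{\bf k}.\tag{3}
$$

Colons denote normal ordering, and $d$ is now a single fermionic level. The quadratic part $H_0$ describes fermions with the reduced mass scattering from a fixed center, and it contains the interaction to all orders.

Let $b$ annihilate the bound state of $H_0$. The repulsive branch is the sector $b^\dagger b=0$, and $\Gamma_{\rm rec}$ is the rate at which the level $b$ fills. Since $H_0$ conserves $b^\dagger b$, only recoil can cause this decay.

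*Perturbative analysis.—* We expand in $\beta$ at fixed $k_Fa$, $k_FR$ and $T/E_F$, where $E_F=k_F^2/2m$. The expansion requires $E_b\gg\beta E_F$ and $E_b\gg\beta T$.

Write ${\bf P}={\bf P}_c+b^\dagger\boldsymbol\xi+\boldsymbol\xi^\dagger b$, where ${\bf P}_c$ and $\boldsymbol\xi$ involve only scattering states. The term of order $1/M$ that fills the bound state is

$$
V_+=M^{-1}\,b^\dagger\,{\bf P}_c\cdot\boldsymbol\xi .\tag{4}
$$

Although ${\bf P}_c$ acts on the whole Fermi sea, only its rate of change matters for the decay. A canonical transformation, given in the Supplemental Material (SM), replaces $V_+$ by the local operator

$$
W=M^{-1}\,b^\dagger\,[H_0,{\bf P}_c]\cdot\boldsymbol\zeta .\tag{5}
$$

The commutator is proportional to the force on the impurity, and $b^\dagger\boldsymbol\zeta$ is proportional to the dipole operator for capture. Thus the Fermi sea shakes the impurity, and the resulting inertial force drives a fermion into the bound state. The same coupling underlies Migdal's ionization of a recoiling atom [16].

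In a decay event, a $p$-wave fermion of energy $\epsilon_1$ is captured and releases the energy $\omega_1$, where $\omega_i\equiv\epsilon_i+E_b$. A second fermion is lifted from $\epsilon_2$ to $\epsilon_3=\epsilon_2+\omega_1$. Summing over all such events gives our central result:

$$
\boxed{\;\Gamma_{\rm rec}=\frac{2\chi\beta^2}{\pi}\int_0^\infty\! d\epsilon_1\int_0^\infty\! d\epsilon_2\;n_1n_2(1-n_3)\,\frac{\phi(\epsilon_1)}{\omega_1}\,K\;}\tag{6}
$$

$$
K=\epsilon_3\Big(\frac{\epsilon_3}{\epsilon_2}\Big)^{D/2-1}\sin^2\delta_2+\epsilon_2\Big(\frac{\epsilon_2}{\epsilon_3}\Big)^{D/2-1}\Big(1-\frac{\omega_1^2}{\omega_2^2}\Big)\sin^2\delta_3 .\tag{7}
$$

Here $n_i$ and $\delta_i$ are the Fermi function and the vacuum phase shift at energy $\epsilon_i$. The function $\phi$ is the oscillator strength for capture, normalized to unit area:

$$
\phi(\epsilon)=\frac{8\sqrt{E_b}\,\epsilon^{3/2}}{3\pi(\epsilon+E_b)^3}\quad(3{\rm D}),\qquad \phi(\epsilon)=\frac{2E_b\,\epsilon}{(\epsilon+E_b)^3}\quad(2{\rm D}).\tag{8}
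$$

The two terms in $K$ correspond to the second fermion being lifted from an $s$ wave to a $p$ wave, and the reverse. The term $-\omega_1^2/\omega_2^2$ is the exchange interference between two $p$-wave holes.

*Weak and strong coupling.—* For a broad resonance ($R=0$) in 3D at $T=0$, Eq. (6) takes the form $\Gamma_{\rm rec}=\beta^2E_F\,\mathcal G(k_Fa)$. The universal function $\mathcal G$ is given in Eq. (S10) and has the limits

$$
\mathcal G=\frac{64}{45\pi^2}(k_Fa)^6\Big[1-\frac{52}{35}(k_Fa)^2+\dots\Big],\qquad k_Fa\ll1,\tag{9}
$$

$$
\mathcal G=\frac4\pi-\frac{16\,[7\sqrt2+3\ln(1+\sqrt2)]}{9\pi^2\,k_Fa}+\dots,\qquad k_Fa\gg1.\tag{10}
$$

The first term of Eq. (9) agrees exactly with the heavy-mass limit of Petrov's formula [6] (see SM). Equation (10) shows that the $a^6$ growth saturates at a rate that is still of order $\beta^2$. It applies for $1\ll k_Fa\ll\sqrt{M/m}$.

In 2D, for $R=0$, $T=0$ and $E_b\gg E_F$, we find

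$$
\Gamma_{\rm rec}\simeq\frac{2\pi\beta^2E_F^3}{E_b^2\ln^2(E_b/E_F)} .\tag{11}
$$

This replaces the estimate $\beta E_F^4/[E_b^3\ln^2(E_b/E_F)]$ of Ref. [14], from which it differs in the powers of both $\beta$ and $E_F/E_b$.

For weak binding and low temperature, $E_b,T\ll E_F$, both dimensions give

$$
\Gamma_{\rm rec}\simeq\frac4\pi\chi\beta^2E_F\sin^2\delta_F\int_0^\infty\frac{\phi(\epsilon)\,d\epsilon}{1-e^{-(\epsilon+E_b)/T}},\tag{12}
$$

where $\delta_F=\delta(E_F)$. The integral equals 1 at $T=0$. For $T\gg E_b$ it becomes $T/6E_b$ in 3D and $T/3E_b$ in 2D. At $T=0$, Eq. (12) can be written as $\Gamma_{\rm rec}=D\chi\beta\gamma_p$, where $\gamma_p$ is the momentum relaxation rate of a classical heavy impurity.

Finally, we prove in the SM that at $T=0$ the rate (6) obeys

$$
\Gamma_{\rm rec}<\frac4\pi\,\chi\Big(\frac mM\Big)^2E_F\tag{13}
$$

for all $a>0$ and $R\ge 0$, in both 2D and 3D. By Eq. (10), the constant is optimal.

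*Quasiparticle properties.—* The time $1/\Gamma_{\rm rec}$ is the population lifetime measured with pairs of radio-frequency pulses [1,2]. For $^{133}$Cs in $^6$Li, the bound (13) is at most $2.6\times10^{-3}E_F$.

For $^{40}$K in $^6$Li at $1/k_Fa=0.25$ and $k_FR=0.95$, the zero-temperature form of Eq. (12) gives $0.008E_F$, while the measured rate is about $0.01E_F$ [1]. This checks only the order of magnitude, since that experiment has $E_b<\beta E_F$ and $T=0.16E_F$.

We now compare relaxation with dephasing. Let $T=0$, and suppose that the polaron at rest is the lowest state of the sector $b^\dagger b=0$. This is the picture found at weak coupling [14,17]. We assume it for $|\delta_F|<\pi/2$, which includes all $a>0$ in 3D; Eqs. (6)–(13) do not depend on this assumption. The polaron then has no decay channel within its own branch, and the half-width of its pole is

$$
\Gamma=\tfrac12\Gamma_{\rm rec}<\frac2\pi\beta^2E_F .\tag{14}
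$$

The pole is therefore much narrower than the recoil scale $\beta E_F$ of the incoherent background, even at strong coupling.

The ladder approximation used in Ref. [5] misses this behavior. In 3D, for $M\to\infty$ and $k_Fa\ll1$, it gives $-{\rm Im}\,\Sigma(E)=(k_Fa)^2E/\pi$ at small $E>0$. At the polaron energy $E_+=2k_FaE_F/3\pi$, this is a width $2(k_Fa)^3E_F/3\pi^2$, which does not vanish with $\beta$.

The situation is reversed for $\beta E_F\ll T\ll E_F$. The impurity then dephases like a static scatterer, at the known rate $\Gamma_\varphi=T\delta_F^2/\pi$ [12]. If also $T\ll E_b$, Eq. (13) gives

$$
\frac{\Gamma_{\rm rec}/2}{\Gamma_\varphi}\lesssim\frac{2\chi\beta^2E_F}{\delta_F^2\,T}.\tag{15}
$$

At fixed coupling, this is much smaller than $\beta$. The hierarchy proposed in Ref. [5] thus holds for a heavy impurity at strong coupling, where it is a thermal effect.

*Conclusions.—* We have determined the lifetime of the heavy repulsive Fermi polaron from the dilute limit to the vicinity of resonance, in two and three dimensions. Equation (6) is the leading term of a perturbative expansion in the mass ratio, controlled by power counting rather than by a rigorous error estimate. The bound (13) is an exact property of that term. Equal masses at strong coupling, and the window $E_b\lesssim\beta E_F$, remain open. The result contains no adjustable parameter and can be tested by population measurements in Li–Cs mixtures.

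## References

1. C. Kohstall *et al.*, Nature **485**, 615 (2012).
2. F. Scazza *et al.*, Phys. Rev. Lett. **118**, 083602 (2017).
3. N. Darkwah Oppong *et al.*, Phys. Rev. Lett. **122**, 193604 (2019).
4. P. Massignan *et al.*, arXiv:2501.09618.
5. H. S. Adlong *et al.*, Phys. Rev. Lett. **125**, 133401 (2020).
6. D. S. Petrov, Phys. Rev. A **67**, 010703 (2003).
7. T. Wasak *et al.*, arXiv:2205.05941; H. Hu and X.-J. Liu, Phys. Rev. A **108**, 063312 (2023).
8. F. Scazza *et al.*, arXiv:2204.06984.
9. P. Massignan and G. M. Bruun, Eur. Phys. J. D **65**, 83 (2011).
10. M. Rautenberg *et al.*, arXiv:2608.27322 and arXiv:2609.09129; *The heavy Fermi polaron II* and *III*, arXiv:2612.11477 and arXiv:2612.11478.
11. M. Combescot and P. Nozières, J. Phys. (Paris) **32**, 913 (1971).
12. R. Schmidt *et al.*, Rep. Prog. Phys. **81**, 024401 (2018).
13. X. Chen, E. Dizer, E. Ramos Rodríguez, and R. Schmidt, Phys. Rev. Lett. **135**, 193401 (2025); E. Ramos Rodríguez *et al.*, arXiv:2608.30539.
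14. D. Pimenov and M. Goldstein, arXiv:1809.02577.
15. T. D. Lee, F. E. Low, and D. Pines, Phys. Rev. **90**, 297 (1953). For Fermi polarons, see B. Kain and H. Y. Ling, arXiv:1709.07408, and Ref. [13].
16. A. B. Migdal, J. Phys. USSR **4**, 449 (1941).
17. A. Rosch and T. Kopp, Phys. Rev. Lett. **75**, 1988 (1995); A. Rosch, Adv. Phys. **48**, 295 (1999).
18. J. R. Schrieffer and P. A. Wolff, Phys. Rev. **149**, 491 (1966).

---

# SUPPLEMENTAL MATERIAL

## Model and scattering parameters

At zero total momentum, the impurity or closed-channel molecule carries momentum $-{\bf P}$. Its kinetic energy is therefore ${\bf P}^2/2(M+m\,d^\dagger d)$. Normal ordering ${\bf P}^2/2M$ gives Eq. (3), where $H_0$ is the second quantization of

$$
h=\sum_{\bf k}\frac{k^2}{2m_r}|{\bf k}\rangle\langle{\bf k}|+\nu|d\rangle\langle d|+g\sum_{\bf k}\big(|d\rangle\langle{\bf k}|+|{\bf k}\rangle\langle d|\big).\tag{S1}
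$$

At leading order we may replace the reduced mass $m_r$ by $m$ in all matrix elements.

With $|\pi_j\rangle=\sum_{\bf k}k_j|{\bf k}\rangle$, the single-particle momentum satisfies

$$
[h,p_j]=g\big(|d\rangle\langle\pi_j|-|\pi_j\rangle\langle d|\big).\tag{S2}
$$

Choose real $s$-wave eigenstates $|\alpha\rangle$ and define $u_\alpha=g\langle d|\alpha\rangle$, with $u_b$ for the bound state. The $p$-wave states $|qj\rangle$ are free, and we define $\langle\pi_i|qj\rangle=v_q\delta_{ij}$. Taking matrix elements of Eq. (S2) gives $\langle b|p_i|qj\rangle=-u_bv_q\delta_{ij}/\omega_q$, so that

$$
\xi_j=-u_b\sum_q\frac{v_q}{\omega_q}f_{qj},\qquad \zeta_j\equiv-u_b\sum_q\frac{v_q}{\omega_q^2}f_{qj}.\tag{S3}
$$

Restricting Eq. (S2) to scattering states gives

$$
[H_0,P_{cj}]=\sigma^\dagger\pi_j-\pi_j^\dagger\sigma,\qquad \sigma=\sum_{\alpha\ne b}u_\alpha f_\alpha,\qquad \pi_j=\sum_qv_qf_{qj}.\tag{S4}
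$$

The two-body $T$ matrix is $\mathcal T(E)=g^2\langle d|(E-h)^{-1}|d\rangle$. Let $N(\epsilon)$ be the free density of states, equal to $mk/2\pi^2$ in 3D and $m/2\pi$ in 2D. The spectral densities we need are

$$
\rho_s(\epsilon)=\sum_{\alpha\neq b} u_\alpha^2\,\delta(\epsilon-\epsilon_\alpha)=-\frac{{\rm Im}\,\mathcal T}{\pi}=\frac{\sin^2\delta}{\pi^2N},\qquad
\rho_p(\epsilon)=\sum_qv_q^2\,\delta(\epsilon-\epsilon_q)=\frac{2m\epsilon N}{D}.\tag{S5}
$$

The residue of $\mathcal T$ at the bound state is $u_b^2=\chi/\sum_{\bf k}\omega_{\bf k}^{-2}$. This equals $2\pi\kappa\chi/m^2$ in 3D and $2\pi E_b\chi/m$ in 2D. In both cases,

$$
u_b^2\,\rho_p(\epsilon)/(\epsilon+E_b)^3=\tfrac12m\chi\,\phi(\epsilon),\tag{S6}
$$

with $\phi$ given by Eq. (8).

## Expansion in the mass ratio

### Canonical transformation

Since $b^{\dagger2}=0$, the operator $V=\,:\!{\bf P}^2\!:/2M$ splits exactly as $V_0+V_++V_+^\dagger$, where $V_0$ conserves $b^\dagger b$. Define $S=b^\dagger{\bf P}_c\cdot\boldsymbol\zeta/M$. Because $[H_0,b^\dagger\boldsymbol\zeta]=-b^\dagger\boldsymbol\xi$, we have the identity $[H_0,S]=W-V_+$. The Schrieffer–Wolff rotation [18] with $X=S-S^\dagger$ then yields

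$$
e^{-X}He^{X}=H_0+V_0+W+W^\dagger+\mathcal R .\tag{S7}
$$

The remainder $\mathcal R$ contains the last term of Eq. (3), the commutator $[V,X]$, and higher nested commutators.

### Size of the remainder

Call an operator local if it is built from orbitals localized at the impurity, such as $b$, $d$, $\boldsymbol\zeta$, $\sigma$ and $\pi_j$. Three facts fix the form of $\mathcal R$:

- The operators ${\bf P}-{\bf P}_c$ and $[H_0,{\bf P}]$ are local, and $[V,{\bf P}]=0$.
- Commuting a local operator with ${\bf P}$ or $H_0$ gives a local operator.
- Commuting a local operator with $V$ gives local operators multiplied by ${\bf P}/M$ or by $1/M$. The generator $X$ has this same form.

Every term of $\mathcal R$ is therefore a local operator multiplied by $({\bf P}/M)^jM^{-l}$, with $j+l\ge2$. Here $-{\bf P}$ is the impurity momentum, which is not extensive.

At $T=0$, $P\sim k_F$ up to logarithms, so $\mathcal R$ is smaller than $W$ by a power of $\beta$.

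At $T>0$, $P\sim\sqrt{MT}$, and the terms with $j=2$, $l=0$ are formally as large as $W$. However, the terms with $l=0$ are precisely those obtained by treating ${\bf P}/M$ as a constant velocity. They describe a scatterer in uniform motion, which conserves its bound-state occupation by Galilean invariance. Continuing the rotation therefore removes their contribution to the decay. The terms that remain have $l\ge1$, and are smaller than $W$ by at least a factor of order $\beta^{1/2}$.

### Static limit of the correlator

The golden rule now gives $\Gamma_{\rm rec}=\int dt\,\langle W^\dagger(t)W(0)\rangle$, with the state and the dynamics set by $H_0+V_0$. Since $W$ already carries a factor $1/M$, we need this correlator only in the limit $M\to\infty$.

That limit is free of infrared problems. At $M=\infty$, the on-shell part of the correlator is a product of three local propagators, each decaying at least as $1/t$. The integral therefore converges on a time scale independent of $M$. Over such times, $V_0$ changes local operators only by terms of order $P/M$ and $1/M$.

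Recoil does rearrange particle–hole pairs within an energy of order $\beta E_F$ of the Fermi surface. These pairs are responsible for the vanishing of the quasiparticle residue as $M\to\infty$ [14,17]. They do not affect the leading rate, for two reasons. The golden rule sums over all final states, so no many-body overlap appears. Moreover, each decay transfers at least $E_b\gg\beta E_F$, so these pairs occupy a vanishing fraction of the phase space.

We may thus evaluate the rate with the scattering states of $h$ filled according to the Fermi function, and with $b$ empty.

## Evaluation of the rate

By Eq. (S4), $W=M^{-1}b^\dagger\sum_j(\sigma^\dagger\pi_j-\pi_j^\dagger\sigma)\zeta_j$. Contracting $\pi_j^\dagger$ with $\zeta_j$ gives a one-body term that moves a fermion of positive energy into $b$, and this cannot conserve energy. The rest of $W$ produces two orthogonal classes of final states.

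In class A, hole 1 and particle 3 are $p$ waves with the same index $j$, and hole 2 is an $s$ wave. In class B, both holes are $p$ waves with the same $j$, and particle 3 is an $s$ wave. Up to signs, the amplitudes are

$$
\mathcal M_A=\frac{u_bv_1u_2v_3}{M\omega_1^2},\qquad \mathcal M_B=\frac{u_bv_1v_2u_3}{M}\Big(\frac1{\omega_1^2}-\frac1{\omega_2^2}\Big).\tag{S8}
$$

We sum over the $D$ values of $j$ and count each pair of holes in class B once:

$$
\Gamma_{\rm rec}=\frac{2\pi Du_b^2}{M^2}\!\int\! d\epsilon_1d\epsilon_2\,n_1n_2(1-n_3)\rho_p(\epsilon_1)\Big[\frac{\rho_s(\epsilon_2)\rho_p(\epsilon_3)}{\omega_1^4}+\frac{\rho_p(\epsilon_2)\rho_s(\epsilon_3)}{2}\Big(\frac1{\omega_1^2}-\frac1{\omega_2^2}\Big)^2\Big].\tag{S9}
$$

This form is manifestly positive. The second term is symmetric under $1\leftrightarrow2$, so we may replace $\frac12(\omega_1^{-2}-\omega_2^{-2})^2$ by $\omega_1^{-4}(1-\omega_1^2/\omega_2^2)$. Inserting Eqs. (S5) and (S6) then gives Eqs. (6) and (7).

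## Weak and strong coupling

### Broad resonance in three dimensions

Set $R=0$ and $T=0$, so that $\kappa=1/a$, and measure momenta in units of $k_F$. Let $q$ and $y$ be the momenta of holes 1 and 2, and define $w=q^2+\kappa^2$ and $k^2=y^2+w$. Using $\sin^2\delta(y)=y^2/(y^2+\kappa^2)$, Eq. (6) becomes

$$
\mathcal G=\frac{64\kappa}{3\pi^2}\int_0^1\!dq\,\frac{q^4}{w^4}\,G_\kappa(q),\qquad
G_\kappa=\int_{y_0}^1\!dy\,\frac{y^2k}{y^2+\kappa^2}\Big[k^2+\frac{y^2(y^2-q^2)}{y^2+\kappa^2}\Big],\tag{S10}
$$

where $y_0^2=\max(0,1-w)$.

For $\kappa\gg1$, we have $y_0=0$ and the integrand expands as

$$
\kappa^{-7}q^4y^2\big[1+(y^2-5q^2)/2\kappa^2+\dots\big].
$$

Integrating over the unit square gives Eq. (9), since $\frac3{10}-\frac{25}{14}=-\frac{52}{35}$.

For $\kappa\to0$, we have $G_\kappa=w+O(w^2)$ uniformly in $q$. Also,

$$
\int_0^1\frac{q^4\,dq}{w^3}=\frac{3\pi}{16\kappa}-1+O(\kappa^2).
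$$

Dominated convergence then shows that the $q$ integral in Eq. (S10) equals $3\pi/16\kappa+I_0+o(1)$, where

$$
I_0=\lim_{\eta\to0}\Big[\int_\eta^1\frac{G_0(q)}{q^4}\,dq-\frac1\eta\Big],\qquad G_0=2\int_{\sqrt{1-q^2}}^1y^2k\,dy .
$$

Substituting $q=k\sin\theta$ and $y=k\cos\theta$, the integral in $I_0$ becomes, up to terms of order $\eta$,

$$
\int_\eta^{\pi/2}\!d\theta\,\frac{2\cos^2\theta}{\sin^4\theta}\Big[\frac1{\max(\sin\theta,\cos\theta)}-1\Big]
=\frac23\Big(\frac1{\sin^3\eta}-\cot^3\eta\Big)-\frac{4\sqrt2}{3}+\frac{3\sqrt2-\ln(1+\sqrt2)}4 .
$$

The first term is $1/\eta+O(\eta)$. Hence $I_0=-[7\sqrt2+3\ln(1+\sqrt2)]/12$, which gives Eq. (10).

### Deep binding in two dimensions

For $E_b\gg E_F$, we have $\phi\simeq2\epsilon_1/E_b^2$ and $K\simeq E_b\sin^2\delta_2$. To logarithmic accuracy, $\sin^2\delta_2\simeq\pi^2/\ln^2(E_b/E_F)$. Integrating both hole energies up to $E_F$ gives Eq. (11).

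### Weak binding

For $E_b,T\ll E_F$, the weight $\phi$ confines $\epsilon_1$ to values of order $E_b$, so $n_1\to1$. The remaining Fermi factors fix $\epsilon_2\simeq\epsilon_3\simeq E_F$, so $K\to2E_F\sin^2\delta_F$. The identity

$$
\int d\epsilon_2\,n_2(1-n_3)=\frac{\omega_1}{1-e^{-\omega_1/T}}
$$

then gives Eq. (12). Its form for $T\gg E_b$ follows from $\int\phi\,d\epsilon/(\epsilon+E_b)$, which equals $1/6E_b$ in 3D and $1/3E_b$ in 2D.

## Proof of the universal bound

At $T=0$, the Fermi factors require $\epsilon_1<E_F$, and they restrict $\epsilon_2$ to the interval $J=[\max(0,E_F-\omega_1),E_F]$. On this interval,

$$
\int_J(\epsilon_2+\epsilon_3)\,d\epsilon_2\le2E_F\omega_1 .\tag{S11}
$$

Indeed, the integral equals $2E_F\omega_1$ for $\omega_1\le E_F$, and $E_F(E_F+\omega_1)$ otherwise. We bound $K$ from above by dropping the exchange term and using $\sin^2\delta\le1$. Let $t=E_b/E_F$.

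In 2D this gives $K\le\epsilon_2+\epsilon_3$, and therefore

$$
\Gamma_{\rm rec}\le\frac4\pi\chi\beta^2E_F\int_0^{E_F}\phi\,d\epsilon=\frac{4\chi\beta^2E_F}{\pi(1+t)^2}.
$$

In 3D, using $\epsilon_3-\epsilon_2=\omega_1$ and $\epsilon_3\ge E_F$,

$$
K\le2\sqrt{\epsilon_2\epsilon_3}+\frac{\omega_1^2}{\sqrt{\epsilon_2\epsilon_3}}\le\epsilon_2+\epsilon_3+\frac{\omega_1^2}{\sqrt{E_F\epsilon_2}} .
$$

Hence $\int_JK\,d\epsilon_2\le2E_F\omega_1+2\omega_1^2$, and

$$
\Gamma_{\rm rec}\le\frac4\pi\chi\beta^2E_F\int_0^{E_F}\phi(\epsilon)\Big(1+\frac{\epsilon+E_b}{E_F}\Big)d\epsilon .\tag{S12}
$$

Since $\phi$ has unit area, it suffices to show that the second term in the integral is less than $\int_{E_F}^\infty\phi\,d\epsilon$. With $\epsilon=E_Fx^2$, we have $\phi\,d\epsilon\propto x^4dx/(x^2+t)^3$. The required inequality follows from

$$
\int_0^1\frac{x^4dx}{(x^2+t)^2}\le\frac1{(1+t)^2}<\frac{2+t}{2(1+t)^2}=\int_0^1\frac{dz}{(1+tz)^3}\le\int_0^1\frac{dz}{(1+tz^2)^3}=\int_1^\infty\frac{x^4dx}{(x^2+t)^3},
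$$

where the last step uses $z=1/x$. This proves Eq. (13) in both dimensions.

## Independent checks

### Three-body limit

For $R=0$, $k_Fa\ll1$ and any $\beta<13.6$, Eqs. (11) and (12) of Ref. [6] give

$$
\Gamma_{\rm rec}=\frac{8\pi^3}{3}\,\frac{n^2\bar\epsilon}{m^3E_b^3}\,\lambda^2(1)\lambda^2(0)\lambda(-1)\sin^2\vartheta\tan^3\vartheta .\tag{S13}
$$

Here $n=k_F^3/6\pi^2$, $\bar\epsilon=3E_F/5$, $E_b=1/2m_ra^2$ and $\tan\vartheta=\sqrt{1+2\beta}$. In terms of $\sin\psi=\beta/(1+\beta)$, the function $\lambda$ defined there takes the values

$$
\lambda(1)=-\tan\psi,\qquad \lambda(0)=\frac4\pi-\frac2\pi\,\frac{\psi-\sin\psi\cos\psi}{\sin^2\psi\cos\psi},\qquad \lambda(-1)=\frac\pi2-\frac{\sin\psi-\psi\cos\psi}{\sin^2\psi\cos\psi}.
$$

Expanding in $\beta$ yields

$$
\Gamma_{\rm rec}=\frac{64}{45\pi^2}\beta^2(k_Fa)^6E_F\Big[1-\Big(\frac53+\frac2{3\pi}\Big)\beta+\dots\Big].\tag{S14}
$$

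The leading term coincides with Eq. (9). The next term shows that, in this limit, the first neglected correction is about 9% for Cs in Li.

### Fluctuation–dissipation relation

A classical heavy impurity in a Fermi sea of density $n$, with $s$-wave cross section $\sigma_F$ at the Fermi energy, loses momentum at the rate

$$
\gamma_p=\frac{nk_F\sigma_F}{M}=\frac{4\beta E_F\sin^2\delta_F}{\pi D}.
$$

At $T=0$ and $0<\omega\ll E_F$, each component of the force on it therefore has the noise spectrum $2M\gamma_p\omega$. In the impurity frame, this force acts on a fermion through the inertial potential $\beta\,{\bf F}\cdot{\bf r}$. For $E_b\ll E_F$ and $R=0$, the capture rate is then

$$
\Gamma_{\rm rec}=D\beta^2\sum_q|\langle b|x|q\rangle|^2\,2M\gamma_p\omega_q=D\beta\gamma_p .
$$

The last step uses the Thomas–Reiche–Kuhn sum rule, $\sum_q\omega_q|\langle b|x|q\rangle|^2=1/2m$. This reproduces Eq. (12) at $T=0$, and with it the constant $4/\pi$ in Eq. (10).
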